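\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\Trd}{Trd}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Jang's trace-zero noncommutator, by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 16K20; Secondary 11E04}

\begin{abstract}
Jang recently exhibited an element $A$ of reduced trace zero, in a
central division algebra of degree four, that is not a commutator. We
give a short proof for the same element of the same algebra. If $A$
were a commutator, the inequality $4+12>15$ would force the quadratic
form $\Trd(Au^2)$ to have a nontrivial zero on the span of twelve
monomials. On that span the form is diagonal, and its coefficients
show that it has no such zero. The same proof gives counterexamples in
every characteristic other than two.
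\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Known results}
A matrix of trace zero over a field is a commutator $BC-CB$, by Shoda
\cite{Sh} and Albert--Muckenhoupt \cite{AM}. Amitsur and Rowen
\cite{AR} proved that an element of reduced trace zero in a central
simple algebra is a sum of at most two commutators. They showed that
one commutator suffices for nonscalar elements of non-division
algebras, and in division algebras of degree $2$ or $3$. They left
the general case of division algebras open, suggesting that it depends
on quadratic forms. Jang settled it in 2026 with the following example.
Throughout, $\iota^2=-1$.

\begin{theorem}[Jang {\cite[Theorem 6.1]{J}}]\label{thm:main}
Let $K=\Q(\iota)((s))((r))$, let $F=K(y)$ with $y^4=s$, and let
$\sigma$ be the $K$-automorphism of $F$ with $\sigma(y)=\iota y$. Then
\[
A=(1+y^2)x^{-2}+\frac r2\,y^2
\]
has reduced trace zero in the degree-four central division algebra
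$D=F((x;\sigma))$, but is not a commutator.
\end{theorem}

Jang's proof is the only earlier one known to us. It expands a
hypothetical solution of $A=BC-CB$ in powers of $x$. To control
cancellation among the leading terms, it classifies the homogeneous
elements of the associated graded ring, computes their centralizers,
and proves an obstruction lemma by successive conjugations. It then
splits into cases according to the valuations of $B$ and $C$ modulo
$4$, and works through three successive coefficient equations to reach
a parity contradiction.

\subsection*{What is new}
The example is Jang's; our contribution is the proof in
Section~\ref{sec:proof}. It eliminates $B$ and $C$ at the start by a
dimension count, so none of the steps just listed is needed. The only
computation is the multiplication of monomials in $x$ and $y$.
Section~\ref{sec:more}, which is not needed for Theorem~\ref{thm:main},
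records that the same proof gives a criterion valid in all symbol
algebras of degree four, and hence new counterexamples.

We use nothing from \cite{J} and no theorem on quadratic forms. The
proof of Theorem~\ref{thm:main} assumes only three textbook facts.
\begin{itemize}
\item A skew Laurent series ring over a field is a division ring
\cite[Example~1.8]{Lam}.
\item In a division algebra of dimension $n^2$ over its center, every
element lies in a maximal subfield, and this subfield has dimension $n$
over the center \cite[\S15]{Lam}.
\item The reduced trace of such an algebra is linear over the center,
with $\Trd(1)=n$ and $\Trd(uv)=\Trd(vu)$.
\end{itemize}

Several ingredients have precedents. That $BC-CB$ is trace-orthogonal
to the centralizer of $B$ is classical. The forms $\Trd(Au^2)$ are the
scaled trace forms of Lewis \cite{Le}. Haile \cite{H} used linear trace
conditions and dimension counts to study division algebras of small
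degree. Step~3 below is the standard leading-term argument behind
Springer's theorem on forms over discretely valued fields. Its two
inputs, parity of exponents and the fact that $\pm\iota$ are nonsquares
in $\Q(\iota)$, also appear in \cite{J}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put $t=x^4$ and $Z=K((t))=\Q(\iota)((s))((r))((t))$. The field
$F=\Q(\iota)((y))((r))$ has $K$-basis $1,y,y^2,y^3$. So the division
ring $D$ is a $Z$-algebra with a basis of sixteen \emph{monomials}
$y^jx^k$, $0\le j,k\le3$, and
\begin{equation}\label{eq:rel}
x^4=t,\qquad y^4=s,\qquad xy=\iota yx .
\end{equation}
Conjugation by $x$ and by $y$ multiplies $y^jx^k$ by $\iota^j$ and by
$\iota^{-k}$, respectively. Hence the center of $D$ is $Z$, the degree
is four, and every monomial other than $1$ has reduced trace zero. In
other words, $T(u):=\frac14\Trd(u)$ is the coefficient of $1$ in $u$.
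Since $A=t^{-1}x^2+t^{-1}y^2x^2+\frac r2y^2$ and $x^2$ commutes with
$y^2$, we have
\begin{equation}\label{eq:T}
T(A)=0,\qquad T(Ax^2)=1,\qquad T(Ay^2x^2)=s,\qquad T(Ay^2)=\tfrac12rs .
\end{equation}
In particular, $A$ has reduced trace zero.

Let $V$ be the $Z$-span of the twelve monomials $y^jx^k$ with $j,k$ not
both even, and put
\[
H=\{u\in D: T(Au)=0\},\qquad q(u)=T(Au^2).
\]
By \eqref{eq:T}, $H$ has dimension $15$ and contains $Z$. It also
contains $V$, because all exponents of $x$ and $y$ in $A$ are even and
so $AV\subseteq V$.

\subsection*{Step 1: if $A$ is a commutator, then $q(u)=0$ for some
nonzero $u\in V$}
Suppose that $A=BC-CB$, and let $E$ be a maximal subfield of $D$
containing $B$. For $u\in E$ we have $Au=B(Cu)-(Cu)B$, so $T(Au)=0$.
Thus $E$ and $V$ are both subspaces of $H$. Since
\[
\dim E+\dim V=4+12>15=\dim H,
\]
there is a nonzero $u\in E\cap V$. Then $u^2\in E\subseteq H$, which
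says that $q(u)=0$.

\subsection*{Step 2: $q$ is diagonal on $V$}
Let $e=y^jx^k$ and $f=y^{j'}x^{k'}$ be distinct monomials in $V$. We
claim that $H$ contains
\[
ef+fe=(\iota^{kj'}+\iota^{k'j})\,y^{j+j'}x^{k+k'} .
\]
If $j+j'$ or $k+k'$ is odd, this element lies in $V$. Otherwise write
$(j',k')=(j,k)+2(\alpha,\beta)$, so that $kj'-k'j=2(k\alpha-j\beta)$.
If $k\alpha-j\beta$ is odd, then $ef+fe=0$. If it is even, then modulo
$2$ the vectors $(j,k)$ and $(\alpha,\beta)$ are nonzero and linearly
dependent, hence equal. In that case $4$ divides $j+j'$ and $k+k'$, so
$ef+fe\in Z$. This proves the claim.

Consequently, for $u=\sum_e\lambda_e e\in V$ with $\lambda_e\in Z$,
\begin{equation}\label{eq:diag}
q(u)=\sum_e q(e)\lambda_e^2 .
\end{equation}
The twelve coefficients are read off from \eqref{eq:T} and
$(y^jx^k)^2=\iota^{jk}y^{2j}x^{2k}$:
\begin{equation}\label{eq:table}
\begin{aligned}
q(x)&=1,          &\qquad q(y^3x)&=-\iota s^2,  &\qquad q(y^3)&=\tfrac12rs^2,\\
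q(y^2x)&=-s,      & q(yx)&=\iota s,             & q(y)&=\tfrac12rs,\\
q(x^3)&=t,        & q(y^3x^3)&=\iota s^2t,      & q(y^3x^2)&=-\tfrac12rs^2t,\\
q(y^2x^3)&=-st,   & q(yx^3)&=-\iota st,         & q(yx^2)&=-\tfrac12rst.
\end{aligned}
\end{equation}
In the three columns, $e^2$ is a $Z$-multiple of $x^2$, of $y^2x^2$ and
of $y^2$, respectively.

\subsection*{Step 3: $q(u)\ne0$ for every nonzero $u\in V$}
A nonzero element of $Z$ has a leading term $\gamma\,t^lr^ms^n$, where
$\gamma\in\Q(\iota)^\times$ and $(l,m,n)$ is lexicographically least.
Leading terms multiply. So if $\lambda_e\neq0$, the leading term of
$q(e)\lambda_e^2$ is $q(e)$ times the square of the leading term of
$\lambda_e$, and its exponents have the same parities as those of
$q(e)$.

Suppose that $u\ne0$ and that the sum \eqref{eq:diag} vanishes. Among
the leading terms of its nonzero summands, those of least exponent must
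cancel. But two entries of \eqref{eq:table} have the same exponent
parities only if they are the first two entries of one row. So exactly
two terms cancel, and the table gives
\[
\gamma_1^2\pm\iota\gamma_2^2=0
\qquad\text{with }\gamma_1,\gamma_2\in\Q(\iota)^\times .
\]
Then $\gamma_1/\gamma_2$ is a primitive eighth root of unity, and
$\Q(\iota)$ contains none. Hence $q(u)\ne0$.

By Steps 1 and 3, $A$ is not a commutator. \qed

\section{The same proof in other symbol algebras}\label{sec:more}

Now let $Z$ be any field of characteristic not $2$ containing $\iota$,
and let $s,t\in Z^\times$. Let $D$ be the symbol algebra over $Z$
defined by the relations \eqref{eq:rel}. It is central simple, with the
sixteen monomials as a basis \cite[\S11]{D}. We write
$\langle d_1,\dots,d_n\rangle$ for the quadratic form $\sum d_iX_i^2$,
and put $\pi=\langle1,s,t,st\rangle$.

\begin{theorem}\label{thm:general}
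Let $a,b,c\in Z^\times$, and suppose that the form
$a\pi\perp b\pi\perp c\pi$ has no nontrivial zero over $Z$. Then $D$ is
a division algebra, and
\[
A=ax^2+b(yx)^2+cy^2
\]
has reduced trace zero but is not a commutator.
\end{theorem}

\begin{proof}
Define $T,V,H,q$ as before. Since $(yx)^2=\iota y^2x^2$, the four
values in \eqref{eq:T} are now $0$, $at$, $\iota bst$ and $cs$. So $H$
is again a hyperplane containing $Z$ and $V$, and Step~2 applies. The
three columns of \eqref{eq:table} become
\[
at\,\langle1,-s,t,-st\rangle,\qquad
-bst\,\langle-s,1,st,-t\rangle,\qquad
cs\,\langle s,1,-st,-t\rangle .
\]
As $-1$ is a square, these are $a\pi$, $b\pi$ and $c\pi$, up to square
factors and the order of the entries. Thus $q$ has no nontrivial zero
on $V$. By the dimension count in Step~1, $H$ contains no subalgebra
of dimension at least $4$.

If $D$ were not a division algebra, Wedderburn's theorem would give
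$D\cong M_2(Q)$ with $\dim_ZQ=4$. The strictly upper triangular
matrices would form a four-dimensional subspace $N$ with $N^2=0$. Then
$Z\oplus(N\cap H)$ would be a subalgebra of dimension at least $4$
inside $H$. So $D$ is a division algebra, and Step~1 shows that $A$ is
not a commutator.
\end{proof}

\begin{corollary}
Let $Z_0$ be any field of characteristic not $2$ containing $\iota$,
for example $\mathbb C$ or $\mathbb F_{p^2}$ with $p$ odd. Let
$Z=Z_0(b,c,s,t)$ be the field of rational functions in four variables.
Then $D$ is a division algebra, and $x^2+b(yx)^2+cy^2$ has reduced
trace zero but is not a commutator.
\end{corollary}

\begin{proof}
Given a nontrivial zero of $\pi\perp b\pi\perp c\pi$, clear
denominators. The twelve coefficients of this form are distinct
squarefree monomials in $b,c,s,t$. So the nonzero summands have
distinct lexicographic leading monomials, and their sum cannot vanish.
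Now apply Theorem~\ref{thm:general} with $a=1$.
\end{proof}

\end{document}
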